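\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\A}{\mathbb A}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\OF}{\mathfrak o}\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\newcommand{\f}{\mathfrak f}\newcommand{\cN}{\mathcal N}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cU}{\mathcal U}\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\GL}{{\rm GL}}\newcommand{\SL}{{\rm SL}}\newcommand{\St}{{\rm St}}
\newcommand{\BC}{{\rm BC}}\newcommand{\ee}{{\bf e}}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\sgn}{sgn}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
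\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Restrictions of Eisenstein series and Yang's spanning problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Restricted Eisenstein series and central values}
An Eisenstein series $E$ on $\GL(2)$ over a real quadratic field $L$ and a cusp form $\phi$ on $\GL(2)$ over $\Q$ give a degenerate triple product period
\begin{equation}\label{Z}
Z(s,\phi)=\int_{\A^\times\GL(2,\Q)\backslash\GL(2,\A)}E(h,s)\phi(h)\,dh.
\end{equation}
Keaton and Pitale \cite[Theorem 6.1]{KP} computed it for a holomorphic newform of square-free level, under the hypothesis $L(1/2,\BC(\pi)\times\chi)\ne0$. Here $\pi$ is generated by $\phi$, and $\chi$ is built from the characters inducing $E$. Their aim was a conjecture of Yang \cite{Y}, in which $\chi$ is quadratic and $L$ varies while the level stays fixed. Two things keep their theorem from deciding it. The hypothesis must be verified inside this family, whereas twisting over a fixed field $L$, as in \cite{FH}, raises the level. Also, the contributions of different eigenforms might cancel.

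Theorem \ref{main} removes both obstacles, and the restriction on the ramification. Prescribe $L$, $\chi$ and the section at a finite set $S$ of places. Let $(L,\chi)$ run over the real quadratic fields, of discriminant $D$, and the quadratic characters which have these components, are unramified outside $S$, and restrict to a given character $\psi$ of $\A^\times$. If $\bar\phi$ is \emph{any} holomorphic cusp form of the matching weight and central character, unramified outside $S$, then
\begin{equation}\label{intro}
Z(s,\phi)=D^{-s-1/2}\sum_j b_j(L,\chi)\,Y_j(s,\phi).
\end{equation}
The sum is over the classes $\{\pi_j,\pi_j\otimes\psi\}$ occurring in $\phi$, and $Y_j$ is explicit and independent of $(L,\chi)$. The function $b_j$ vanishes identically if a condition at $S$ fails. The main point is that \emph{the remaining $b_j$ are linearly independent functions of $(L,\chi)$}. This gives an unconditional criterion for the non-vanishing of (\ref{Z}) in the family.

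\subsection{Waldspurger models}
The numbers $b_j$ are Waldspurger periods over the varying fields $L$. When $\psi\neq1$, the quartic fields cut out by $\chi$ are in general not Galois over $\Q$. However, their reflex fields all contain the quadratic field $M$ attached to $\psi$. So $|b_j|^2$ is essentially the central value of a quadratic twist of a fixed Hilbert modular form over $M$, by an element whose \emph{norm} is square-free. We compute the mean of these values under local conditions, and choose the conditions so that one $j$ dominates. The periods of $\pi$ and $\pi\otimes\psi$ are proportional, and we separate them, when this is possible, by computing in the local Waldspurger models.

\subsection{Application to Yang's conjecture}\label{introY}
Let $k\ge1$, and let $\chi\neq1$ be a quadratic Hecke character of $L$ of conductor $\f$, equal to $\sgn^k$ at both real places. Let $\cN$ be a square-free ideal with $\chi(\p)=-1$ for all $\p\mid\cN$, and let $\mathfrak d$ be the different. The corresponding Hilbert Eisenstein series of weight $(k,k)$ has diagonal restriction
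\begin{equation}\label{F}
F_{\chi,\cN}(\tau)=\text{const}+\sum_{0\ll t\in\cN\mathfrak d^{-1}}\Big(\sum_{\mathfrak b\mid t\mathfrak d\cN^{-1}}\chi(\mathfrak b)\Nm(\mathfrak b)^{k-1}\Big)e^{2\pi i\tr(t)\tau}.
\end{equation}
It lies in $M_{2k}(N,\psi)$ if $\f\cN\mid N$ and $\chi|_{\A^\times}=\psi$. Yang's conjecture, which we take in the form given in \cite[\S1.4]{KP}, says that for $k=1$ and square-free $N$ such forms span $M_2(N,\psi)$.

Theorem \ref{span} determines their span for every square-free $N$, every $\psi$ and every $k$. It is the sum of an explicit space of Eisenstein series and of the following contributions of the newforms $f$ of level dividing $N$.
\begin{itemize}
\item If $L(2k-1,f)=0$, which requires $k=1$, then $f$ contributes nothing.
\item Otherwise $f$ and all its shifts $f(d\tau)$ lie in the span, with one exception. Suppose that $\psi\ne1$, that $a_p(f)$ is real for all $p\mid N$, and that $a_p(f)=p^{k-1}$ at all Steinberg primes. Then we get exactly half of the space generated by $f$ and its conjugate.
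\end{itemize}
In particular, the restrictions span $M_{2k}(N)$ for all $k\ge2$. Theorem \ref{span2} treats the larger weight two family that arises on $\SL(2)$. We do not know whether the exceptional newforms exist, and we do not treat totally real fields of higher degree.

\subsection{Previous work}
The closest result is due to Li \cite{Li}. He found the span for $k=1$, trivial $\psi$, odd square-free $N$ and the genus characters attached to coprime discriminants, and discovered the obstruction $L(1,f)=0$. In level one the inner product goes back to Kohnen and Zagier \cite{KZ}. Branchereau \cite{Br} studies a weight two span on $\Gamma_1(N)$ in which every closed geodesic gives a generator; in (\ref{F}) only quadratic character sums over whole class groups are available. For a single $\pi$, the Euler product for (\ref{Z}) is in \cite{Hu}, \cite{KP} and \cite{HY}, and we claim no novelty for it.

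Several ideas are borrowed. Separating eigenforms by making one twisted central value much larger than the others is the strategy of Gun, Kohnen and Soundararajan \cite{GKS} over $\Q$. Saha \cite{Sah} sieves mean squares of half-integral weight coefficients. For reflex fields in this context, see \cite{BY} and \cite{Zh}. Real eigenvalues of $U_p$ already occur as an obstruction in Waldspurger's work on the basis problem \cite{W79}.

\subsection{Structure of the paper}
Section 2 unfolds the integral. Sections 3 and 4 contain the non-archimedean and archimedean calculations. Section 5 deals with quadratic twists over $M$. Section 6 proves the main theorem and applies it to classical modular forms.

\section{Preliminaries}
\subsection{Eisenstein series and Waldspurger models}
Fix $k\ge1$ and an even character $\psi$ of $\A^\times/\Q^\times$ with $\psi^2=1$, of conductor $N_\psi$. Let $H=\GL(2)$, and let $\ee$ be the standard character of $\A/\Q$. We write $L$ for finite $L$-functions and $\Lambda$ for completed ones. Measures on idele groups and on $H(\A)$ give volume $1$ to the maximal compact subgroups at finite places.

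A \emph{pair} $(L,\chi)$ consists of a real quadratic field $L$, with conjugation $\sigma$, and a quadratic character $\chi\ne1$ of $\A_L^\times/L^\times$ such that $\chi|_{\A^\times}=\psi$ and $\chi_v=\sgn^k$ for real $v$. Let $\Phi=\otimes\Phi_v$ be a Schwartz function on $\A_L^2$ with $\Phi_v(c,d)=(d-ic)^ke^{-\pi(c^2+d^2)}$ for real $v$. Set
$$E(g,s)=|\det g|_L^{s+1/2}\int_{L^\times\backslash\A_L^\times}\sum_{0\ne\alpha\in L^2}\Phi(t\alpha g)\chi(t)|t|_L^{2s+1}\,d^\times t.$$
This is the Eisenstein series of a Godement section of $I(1,\chi,s)$. It is entire because $\chi\ne1$.

Let the row vector $\xi=(\xi_1,\xi_2)$ be a $\Z$-basis of $\OF_L$. Embed $L^\times$ as a torus $T\subset H$ by sending $t$ to the matrix $x$ with $t\xi=\xi x$. Define $J\in H(\Z)$ and $\theta\in L$ by
$$\xi^\sigma=\xi J,\qquad\theta=\xi_1\xi_2^\sigma-\xi_1^\sigma\xi_2.$$
Then $J^2=1$ and $JtJ=t^\sigma$. The element $\theta$ has trace zero and generates the different. For a cusp form $\phi$ with central character $\psi$, put
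$$B_\phi(x)=\int_{\A^\times T(\Q)\backslash T(\A)}\phi(tx)\chi(t)\,dt,\qquad(\phi\otimes\psi)(x)=\psi(\det x)\phi(x).$$

\subsection{Basic identity}
\begin{proposition}\label{basic}
For ${\rm Re}(s)$ large,
$$Z(s,\phi)=\int_{H(\A)}\Phi(\xi x)|\det x|^{2s+1}B_\phi(x)\,dx.$$
Moreover, $B_{\phi\otimes\psi}(x)=\psi(\det x)B_\phi(Jx)$.
\end{proposition}
\begin{proof}
The vectors $\alpha$ proportional to rational vectors contribute an Eisenstein series on $H(\A)$, which is orthogonal to cusp forms. The others are the $\xi\gamma$ with $\gamma\in H(\Q)$. Unfolding the sum over $\gamma$ and the integral over the center gives
$$Z(s,\phi)=\int_{\A^\times T(\Q)\backslash T(\A)}\int_{H(\A)}\Phi(\xi th)|\det th|^{2s+1}\chi(t)\phi(h)\,dh\,dt.$$
Now put $x=th$ and use $\chi=\chi^{-1}$. For the second identity, note that $\chi(t)\psi(\det t)=\chi(t^\sigma)$, and that $\phi(t^\sigma x)=\phi(tJx)$ because $J$ is rational.
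\end{proof}

\section{Local non-archimedean zeta integrals}
\subsection{Set-up}
In this section we work over $\Q_p$ and drop the subscript $p$. Thus $L$ is a quadratic \'etale algebra, $\chi^2=1$ and $\chi|_{\Q_p^\times}=\psi$. Let $\pi$ be an irreducible tempered representation with central character $\psi$.

Up to scalars there is at most one functional $\ell\neq0$ with $\ell(\pi(t)v)=\chi(t)\ell(v)$. It exists if $L$ is split, if $\pi$ is a principal series, or if $\pi=\mu\St$ and $\chi\ne\mu\circ\Nm$ (see \cite{W85}, \cite{Tu}, \cite{Sai}). If it does not exist, put $\ell=0$. Realize $\pi'=\pi\otimes\psi$ on the space of $\pi$. Then $\ell'=\ell\circ\pi(J)$ is a functional of the same kind on $\pi'$. Put $\kappa=\epsilon(\frac12,\chi,\ee(\tr(\cdot/\theta)))$ and
\begin{align*}
z(s,v)&=L(2s+\tfrac12,\pi)^{-1}\int_{H(\Q_p)}\Phi(\xi x)|\det x|^{2s+1}\ell(\pi(x)v)\,dx,\\
z'(s,v)&=\kappa\,L(2s+\tfrac12,\pi')^{-1}\int_{H(\Q_p)}\Phi(\xi x)|\det x|^{2s+1}\ell'(\pi'(x)v)\,dx.
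\end{align*}
In these integrals we may replace $\ell$ and $\ell'$ by their averages over a small compact open subgroup. So they are Godement--Jacquet integrals \cite{GJ}, and $z,z'$ are polynomials in $p^{\pm2s}$.

\begin{lemma}\label{indep}
The functionals $z,z'$ do not change if $(\xi,\ell)$ is replaced by $(\xi\gamma,\ell\circ\pi(\gamma))$ with $\gamma\in H(\Z_p)$. If $\pi$ and $\chi$ are unramified, $\varphi$ is the spherical vector and $\Phi=1_{\OF_L^2}$, then $z(s,\varphi)=z'(s,\varphi)=\ell(\varphi)\ne0$.
\end{lemma}
\begin{proof}
The substitution $x\mapsto\gamma^{-1}x$ shows that $z$ is unchanged and that the integral in $z'$ is multiplied by $\psi(\det\gamma)$. So is $\kappa$, since $\theta$ is multiplied by $\det\gamma$. In the unramified case, $\ell(\varphi)\ne0$ by \cite[\S3.2]{KP}. Also $\kappa=1$ and $J\in H(\Z_p)$, so the unramified calculation of \cite{GJ} applies to both integrals.
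\end{proof}

\subsection{The local integrals for square-free level}
A \emph{local datum} is a triple $(L,\chi,\cN)$, where $\cN$ is square-free and prime to $\f$, $\chi(\p)=-1$ for $\p\mid\cN$, and $\f\cN\mid p$. We attach to it $\Phi=\otimes_{\p\mid p}\Phi_\p$, where
\begin{equation}\label{Phi}
\Phi_\p(c,d)=1_{\f\cN\OF_\p}(c)\times\begin{cases}1_{\OF_\p}(d)&\text{if }\p\nmid\f,\\ \chi_\p(d)1_{\OF_\p^\times}(d)&\text{if }\p\mid\f.\end{cases}
\end{equation}
With $\p$ denoting a prime of norm $p$, there are six types of data:
$$\begin{array}{c|cccccc}
&\rm I&\rm II&\rm III&\rm IV&\rm V&\rm VI\\\hline
(\f,\cN)&(1,1)&(1,p)&(1,\p)&(p,1)&(\p,1)&(\p,\p^\sigma)
\end{array}$$
The character $\psi$ is unramified for types I--IV, and has conductor $p$ for V and VI.

Every type occurs for every such $\psi$. For III, V, VI, and for IV with $p$ odd, we can take $L$ split. For I and II take $L$ split if $\psi(p)=1$ and inert otherwise. For IV with $p=2$, take $\chi$ of conductor $\p^2$ on $\Q_2(\sqrt2)$ if $\psi(2)=1$, and on $\Q_2(i)$ if $\psi(2)=-1$. In the last case $\chi(2)=\chi(-i)=-1$.

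Let $\pi$ have conductor $1$ or $p$ and new vector $\varphi$, and write $L(s,\pi)=1+\lambda p^{-s}+\cdots$. The corresponding number for $\pi'$ is $\bar\lambda$. Let $V\subset\pi$ and $V'\subset\pi'$ be the subspaces on which $x\in K_0(p)$ acts by $\psi(x_{22})$. Put $w_p=\mat01p0$ and $\epsilon_p=\epsilon(\frac12,\psi,\ee)$. We use the following bases.
\begin{itemize}
\item If $\pi$ is unramified, $\varphi$ and $\varphi_1=\pi(\diag(p^{-1},1))\varphi$ for $V$, and $\varphi$ and $\pi'(\diag(p^{-1},1))\varphi$ for $V'$.
\item If $\pi=\mu\St$ with $\mu$ unramified, $\varphi$ for both. Here $\lambda=\mu(p)p^{-1/2}$ and $\pi(w_p)\varphi=-\mu(p)\varphi$.
\item If $\psi$ is ramified, $\varphi$ for $V$ and $\varphi'=\epsilon_p\pi(w_p)\varphi$ for $V'$. Here $|\lambda|=1$.
\end{itemize}
Let $u$ and $u'$ be the vectors of values of $z$ and $z'$ on these bases at $s=\frac{k-1}2$. Write $y=p^{-k}$, $r=\sqrt p/(p+1)$ and, for unramified $\psi$, $\omega=\psi(p)$.

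\begin{lemma}\label{table}
Up to a common scalar, $u$ and $u'$ are as follows.
$$\begin{array}{l|l|c|c}
\pi&\text{type}&u&u'\\\hline
\text{unramified}&\rm I&(1,r\bar\lambda)&(1,r\lambda)\\
&\rm II&(r\lambda,1)&(r\bar\lambda,1)\\
&{\rm III},\ L\text{ split}&(1-py,\,py-\omega)&(1-py,\,py-\omega)\\
&\rm IV&(1,py)&(1,py)\\\hline
\mu\St&\rm III&1&\mu(p)\\
&\rm IV&1&1\\\hline
\psi\text{ ramified}&\rm V&1&1\\
&\rm VI&\lambda&\bar\lambda
\end{array}$$
The scalar is non-zero, except possibly for types {\rm III} and {\rm V} with $L$ ramified. In the cases not listed, $u=u'$.
\end{lemma}
\begin{proof}
Let $U=\sum_{b\bmod p}\pi(\mat pb01)$, acting on $V$. The set $\Sigma$ of integral $x\in H(\Q_p)$ with $p\mid x_{21}$ and $p\nmid x_{22}$ is the disjoint union of the cosets $\mat{p^n}b01K_0(p)$, with $n\ge0$ and $b$ modulo $p^n$. Rescale the measure so that $K_0(p)$ has volume $1$. For $v\in V$ we get
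$$L(k-\tfrac12,\pi)^{-1}\int_\Sigma\psi(x_{22})|\det x|^k\pi(x)v\,dx=Av,\qquad A=\det(1-yU)(1-yU)^{-1}.$$
If $\pi$ is ramified, then $A=1$. Otherwise $U\varphi=\sqrt p\lambda\varphi-\omega\varphi_1$ and $U\varphi_1=p\varphi$, so
\begin{equation}\label{A}
A\varphi=\varphi-\omega y\varphi_1,\qquad A\varphi_1=py\varphi+(1-y\sqrt p\lambda)\varphi_1.
\end{equation}

If $L$ is split, $\chi=(\chi_1,\chi_2)$ and $\xi$ is the basis of idempotents, then $\ell$ is the Hecke integral against $\chi_1$ in the Kirillov model. So $\ell(\varphi)\ne0$ when $\chi_1$ is unramified.

If $\p$ has norm $p$, we may also use the basis $\xi=(\varpi,1)$, with $\varpi$ a generator of $\p$. In the split case we take $\varpi=(1,p)$, and the two bases differ by an element of $K_0(p)$. In either basis, $\xi x\in\p\times(\OF_L\setminus\p)$ means $x\in\Sigma$. For $\xi=(\varpi,1)$ we have $\varpi\xi^\sigma=\xi w$ with $w=\mat01{\Nm\varpi}0$, whence
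\begin{equation}\label{AL}
\ell'(v)=\chi(\varpi)\ell(\pi(w)v).
\end{equation}
Finally, if $\pi$ and $\chi$ are unramified, then $\ell'(\varphi)=\ell(\varphi)$ and $\kappa=1$. So $u'$ is obtained from $u$ by replacing $\lambda$ with $\bar\lambda=\omega\lambda$.

\emph{Types I and II.} For type I, $z(v)$ is proportional to the value of $\ell$ on the $H(\Z_p)$-average of $v$. The average of $\varphi_1$ is $r\bar\lambda\varphi$. For type II one first applies $\pi(\diag(p,1))$ to $v$. Both functionals vanish if $\pi$ is ramified.

\emph{Type III.} Here $\Phi(\xi x)=1_\Sigma(x)+1_{\p\times\p}(\xi x)$, and the second term is right $H(\Z_p)$-invariant. For $\pi=\mu\St$ it contributes nothing, and (\ref{AL}) gives $u'=\mu(p)u$.

Let $\pi$ be unramified. If $L$ is ramified, then $\omega=1$ and $u=u'$. If $L$ is split, use the idempotent basis with $\ell(\varphi)=1$. Then $\ell(\varphi_1)=\chi_1(p)=-\omega$, and the second term contributes $-y(p+1)(1,r\bar\lambda)$. Adding $(\ell(A\varphi),\ell(A\varphi_1))$ gives the entry in the table.

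\emph{Type IV.} Take $\xi=(\xi_1,1)$ and put $\ell_m(v)=\ell(\pi(\diag(p^m,1))v)$. Writing $(c,d)=d\cdot(c/d,1)$ shows that the integral is a positive multiple of $\sum_{m\ge1}(py)^m\ell_m(v)$. For $m\ge1$,
$$\xi\diag(p^m,1)\mat pb01\in(1+bp^m\xi_1)\,\xi\diag(p^{m+1},1)K_0(p),$$
and $\chi$ is trivial on $1+p\OF_L$. Thus $\ell_m(Uv)=p\ell_{m+1}(v)$, and $z(v)$ is a positive multiple of $\ell_1(Av)$. If $\pi$ is unramified, then $\ell_1(\varphi_1)=\ell(\varphi)=0$ because $\chi$ is ramified. With (\ref{A}) this gives $u$, with scalar $\ell_1(\varphi)$.

Suppose that $\ell_1(\varphi)=0$. Then $\ell_m(\varphi)=0$ for all $m\ge1$. View $|\ell(\pi(x)\varphi)|$ as a $T$-invariant function on the tree of lattices in $L$, on the vertices if $\pi$ is unramified and on the edges otherwise. It vanishes on everything fixed by $\OF_L^\times$. Every other vertex is $T$-equivalent to an order $\Z_p+p^m\OF_L$ with $m\ge1$, and every other edge to the edge joining such an order to the preceding one. The value there is $|\ell_m(\varphi)|$. Hence $\ell=0$, a contradiction.

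Since $J\diag(p,1)\in\diag(p,1)K_0(p)$, the scalar for $u'$ is $\kappa\omega\ell_1(\varphi)$. Write $\chi=\chi_0\mu_0$, with $\mu_0$ unramified and $\chi_0$ trivial on $\Q_p^\times$. The root number of such a $\chi_0$, for an additive character trivial on $\Q_p$, is $1$ by \cite{FQ} (this is immediate for split $L$). So $\kappa=\mu_0(p)=\omega$ and $u'=u$.

\emph{Types V and VI.} For type V take $\xi=(\varpi,1)$. Then $\Phi(\xi x)=\psi(x_{22})1_\Sigma(x)$, so $u=\ell(\varphi)$. As $ww_p=\diag(p,\Nm\varpi)$, (\ref{AL}) gives $u'=\kappa\epsilon_p\chi(\varpi)\psi(\Nm\varpi)u$. Since $\tr(1/\varpi\theta)=-1/\Nm\varpi$, we have
$$\kappa=p^{-1/2}\chi(\varpi)\sum_{a=1}^{p-1}\psi(a)\ee(-a/\Nm\varpi)=\chi(\varpi)\psi(-\Nm\varpi)\epsilon_p.$$
Now $\epsilon_p^2=\psi(-1)$, so $u'=u$. For type VI the coset with $n=0$ is removed from $\Sigma$. This multiplies $u$ by $y\sqrt p\lambda$ and $u'$ by $y\sqrt p\bar\lambda$.
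\end{proof}

\begin{proposition}\label{U}
Let $\cU$ be the span of the vectors $(u,u')$ over all local data. If $\pi=\St$, or if $\pi$ is a principal series and $\lambda$ is real, then $\cU$ is the diagonal. In all other cases $\cU$ is the whole space.
\end{proposition}
\begin{proof}
For ramified $\pi$ this is read off from the table. Let $\pi$ be unramified. If $\lambda$ is real, all the vectors are diagonal, and types I and II are independent since $|r\lambda|<1$. If $\lambda$ is not real, then $\omega=-1$. Types III and IV span the diagonal, the determinant being $-1-p^2y^2$. The differences $u-u'$ for types I and II span $\C^2$.
\end{proof}

\section{Local archimedean case}
Let $\pi_\infty$ be the discrete series of lowest weight $2k$ with trivial central character. Use the idempotent basis $\xi$ of $L_\infty=\R\oplus\R$. Then $T$ is diagonal and $J$ interchanges the rows of a matrix. For $x\in H(\R)$ put $\zeta_j=x_{j2}-ix_{j1}$.

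\begin{proposition}\label{arch}
The vector of weight $-2k$ in the $\chi_\infty$-Waldspurger model of $\pi_\infty$ is, up to a scalar, $B_\infty(x)=|\det x|^k(\zeta_1\zeta_2)^{-k}$. It satisfies $B_\infty(Jx)=B_\infty(x)$. For a suitable Haar measure,
$$\int_{H(\R)}\Phi_\infty(\xi x)|\det x|^{2s+1}B_\infty(x)\,dx=2(2\pi)^{-2s-k}\Gamma(2s+k)=L(2s+\tfrac12,\pi_\infty).$$
\end{proposition}
\begin{proof}
By the Iwasawa decomposition, the vector is determined by its restriction to the upper unipotent subgroup. It is annihilated by the raising operator $\frac12\mat1ii{-1}$. This is a non-singular first order equation for that restriction, so the solution is unique up to a scalar. The function $B_\infty$ has the right transformation properties, and the raising operator annihilates $\zeta_1$, $\zeta_2$ and $\det x$. The integrand is therefore $|\det x|^{2s+1+k}e^{-\pi\tr(x\,{}^tx)}$, and this is a standard gamma integral.
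\end{proof}

\begin{remark}
This differs from the formula in \cite[\S5.2]{KP}. There the derivative of the rotation angle along the lower unipotent subgroup is taken to be $0$; it is $-1$. With this correction, the archimedean integral gives no obstruction in higher weight.
\end{remark}

\section{Central values of quadratic twists}
From now on, $S$ is a finite set of places containing $\infty$, $2$ and the primes dividing $N_\psi$. For each prime $p\in S$ fix $(L_p,\chi_p)$ as in Section 3.1, with any ramification. Let $\cF$ be the family of pairs $(L,\chi)$ with $\chi$ unramified outside $S$, together with identifications of their completions at $p\in S$ with $(L_p,\chi_p)$. All cuspidal representations $\pi$ of $H(\A)$ will be unramified outside $S$, with central character $\psi$ and with $\pi_\infty$ as in Section 4. They are tempered by Deligne's theorem.

\subsection{The reflex construction}
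Let $M=\Q[X]/(X^2-N_\psi)$. This is a real quadratic field if $\psi\ne1$, and $\Q\oplus\Q$ otherwise. For $\delta\in M^\times$, let $\eta_\delta$ be the character of $M$ attached to $\sqrt\delta$. Let $\chi_\delta$ be the character of $L_\delta=\Q[\sqrt{\Nm\delta}]$ attached to $\sqrt{\beta_\delta}$, where
$$\beta_\delta=\tr\delta+2\sqrt{\Nm\delta}.$$
Let $\delta_0\in\OF_M$ have sign $(-1)^k$ at both real places. Let $m$ be a sufficiently divisible integer composed of primes in $S$. Let $\cD$ be the set of $\delta\in\delta_0+m\OF_M$ with the same signs as $\delta_0$ such that
\begin{enumerate}
\item[(a)] $p^2\nmid\Nm\delta$ for all $p\notin S$;
\item[(b)] $\Nm\delta$ is not a square and, if $\psi=1$, neither component of $\delta$ is a square.
\end{enumerate}
Write $|\delta|$ for the larger archimedean absolute value. An ideal $\q$ contains $O(X^2/\Nm\q)$ elements of $M^\times$ with $|\delta|\le X$. Condition (a) excludes at most three ideals of norm $p^2$ for each $p$. Given (a), condition (b) excludes only $O(X)$ elements, since its failure determines $\Nm\delta$ or one component. Hence $\cD$ has positive density, and $\Nm\delta$ is unbounded on it.

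\begin{lemma}\label{reflex}
We can choose $\delta_0$ and $m$ so that $(L_\delta,\chi_\delta)\in\cF$ for all $\delta\in\cD$. Moreover, ${\rm Ind}_{L_\delta}^\Q\chi_\delta\cong{\rm Ind}_M^\Q\eta_\delta$, and the discriminant of $L_\delta$ is $\asymp\Nm\delta$.
\end{lemma}
\begin{proof}
Let $\delta'$ be the conjugate of $\delta$. The Galois group acts by signed permutations on the symbols $\sqrt\delta,\sqrt{\delta'}$, and this representation is ${\rm Ind}\,\eta_\delta$. In the basis $\sqrt\delta\pm\sqrt{\delta'}$ it is ${\rm Ind}\,\chi_\delta$, since $(\sqrt\delta+\sqrt{\delta'})^2=\beta_\delta$. At $p\notin S$ its conductor exponent is ${\rm ord}_p\Nm\delta\le1$, which is also the exponent of the discriminant of $L_\delta$. So $\chi_\delta$ is unramified above $p$. Next, $\Nm\beta_\delta=(\delta-\delta')^2\in N_\psi\Q^{\times2}$, so $\chi_\delta|_{\A^\times}=\psi$. Both conjugates of $\beta_\delta$ have sign $(-1)^k$. By (b), $L_\delta$ is a field and $\chi_\delta\neq1$.

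For $p\in S$, let $\chi_p$ be attached to $\sqrt\beta$, with $\beta\in L_p^\times\setminus\Q_p$. Then $\Nm\beta\in N_\psi\Q_p^{\times2}$, so $\Nm\beta$ has a square root of trace zero in $M_p$. Put $\delta_p=\tr\beta+2\sqrt{\Nm\beta}$. Then $\Nm\delta_p=(\beta-\beta^\sigma)^2$ and $\beta_{\delta_p}=4\beta$. So every $\delta$ close to $\delta_p$ gives $(L_p,\chi_p)$. Choose $\delta_0$ by weak approximation, and multiply it by the square of an integer to make it integral.
\end{proof}

Let $\Pi$ be the base change of $\pi$ to $M$; if $\psi=1$, it is the pair $(\pi,\pi)$. It has trivial central character. It is cuspidal, because a discrete series form is not induced from a real quadratic field. The lemma gives
\begin{equation}\label{Leq}
L(s,\BC(\pi)\times\chi_\delta)=L(s,\Pi\otimes\eta_\delta).
\end{equation}

\subsection{Mean values}
Let $P$ be a finite set of primes outside $S$ that split in $M$, and let $\varepsilon\in\{\pm1\}^P$. Let $\cD(\varepsilon)$ be the set of $\delta\in\cD$ whose quadratic residue symbol is $\varepsilon_p$ at both primes above each $p\in P$. Put $W(x)=\prod_i|x_i|^{k-1/2}e^{-4\pi|x_i|}$, the product being over the real places. Let $\lambda_p$ be the normalized Hecke eigenvalue of $\pi$, which is real for $p\in P$.

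\begin{proposition}\label{mean}
Assume that $\epsilon(\frac12,\Pi\otimes\eta_{\delta_0})=1$ over each field factor of $M$, and that $m$ is sufficiently divisible. Then the values $L(\frac12,\Pi\otimes\eta_\delta)$ are non-negative, and
$$\lim_{X\to\infty}X^{-2}\sum_{\delta\in\cD(\varepsilon)}L(\tfrac12,\Pi\otimes\eta_\delta)W(\delta/X)=C(P)\prod_{p\in P}\Big(\frac{p-1}{2p}\Big)^2\Big(1+\varepsilon_p\frac{\lambda_p\sqrt p}{p+1}\Big)^2,$$
where $C(P)$ lies between two positive constants independent of $P$ and $\varepsilon$. The $\delta$ of bounded norm do not contribute to the limit.
\end{proposition}
\begin{proof}
In Steps 1--4, $F$ is a field factor of $M$, of degree $n$. If $M=\Q\oplus\Q$, we then multiply the results for the two factors.

\emph{Step 1: half-integral weight.} By \cite{W91} and \cite{FH} (see \cite[\S3]{BM}), the sign condition gives a cuspidal representation $\tilde\Pi$ of the metaplectic cover of $\SL(2,\A_F)$ corresponding to $\Pi$. It is unramified outside $S$, and its local components have $\delta_0$-th Whittaker functionals.

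For a unit vector $g=\otimes g_v$ in $\tilde\Pi$, let $\mu_v$ be the probability measure on $F_v$ whose Fourier transform is $x\mapsto\langle n(x)g_v,g_v\rangle$, where $n(x)=\mat1x01$. Let $m_v$ be its density. For $\delta$ in the square class of $\delta_0$ at $S$, Waldspurger's formula, in the form of \cite{BM} and \cite{Q}, says that the $\delta$-th Fourier coefficient of $g$ has squared modulus
$$\frac{\Lambda(\frac12,\Pi\otimes\eta_\delta)\Lambda_F(2)}{2\Lambda(1,\Pi,{\rm Ad})}\prod_v\frac{L_v(1,\Pi,{\rm Ad})\,m_v(\delta)}{L_v(\frac12,\Pi\otimes\eta_\delta)\zeta_v(2)}.$$

At real places take the vector of extreme weight $\pm(k+\frac12)$. Then $\prod_{v\mid\infty}m_v$ is a multiple of $W$, restricted to the signs of $\delta_0$. At finite $v$ above $S$, start from a vector with $m_v(\delta_0)\ne0$ and project to the frequencies in $\delta_0+m\OF_v$. Then $m_v$ is constant on this set and zero elsewhere.

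At the other primes $\p$, of norm $q$, take the spherical vector. Its normalized local factor is $h_\p(\delta)^2$, where $h_\p$ vanishes outside $\OF_\p$ and is given on $\OF_\p$ by Shimura's relation
$$h_\p(\delta)=\lambda_\Pi(\p^a)-\eta_\delta(\p)q^{-1/2}\lambda_\Pi(\p^{a-1}),\qquad a=\lfloor{\rm ord}_\p(\delta)/2\rfloor.$$
Here $\lambda_\Pi(\p^{-1})=0$, so $h_\p=1$ when ${\rm ord}_\p\delta\in\{0,1\}$. It follows that $\mu_\p(\p^j)\ll q^{-j}$ for $j=1,2$, and that the units with residue symbol $\pm1$ have measure
\begin{equation}\label{dens}
\frac{q-1}{2q}\Big(1\pm\frac{\lambda_\Pi(\p)\sqrt q}{q+1}\Big).
\end{equation}
Put $a(\delta)=L(\frac12,\Pi\otimes\eta_\delta)\prod_\p h_\p(\delta)^2\geq0$ if $\delta\in\delta_0+m\OF_F$ has the signs of $\delta_0$, and $a(\delta)=0$ otherwise.

\emph{Step 2: finitely many conditions.} Let $Y\subset\prod_{\p\nmid S}\OF_\p$ be compact and open, and let $\mu=\prod\mu_\p$. Let $g_Y$ be the projection of $g$ to the frequencies in $Y$, so that $\|g_Y\|^2=\mu(Y)$. Let $t_X=\diag(X^{-1/2},X^{1/2})$ at the real places. By Parseval's identity there is a constant $C>0$ such that
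$$\mathcal S(X,Y):=X^{-n}\sum_{\delta\in Y}a(\delta)W(\delta/X)=C\int_{F\backslash\A_F}|g_Y(n(x)t_X)|^2dx.$$
Expanding horospheres equidistribute (a consequence of mixing, see \cite{EM}), and $|g_Y|^2$ is bounded. Hence
\begin{equation}\label{equi}
\lim_{X\to\infty}\mathcal S(X,Y)=C\mu(Y).
\end{equation}

\emph{Step 3: a uniform bound.} For ideals $\q$ prime to $S$ we claim that
\begin{equation}\label{unif}
\mathcal S(X,\q)\ll\mu(\q)\big(1+X^{-n}\Nm\q^2\big).
\end{equation}
The vector $g_\q$ is the average of the $n(x)g$ over $x\in\prod_{\p\mid\q}\q^{-1}\OF_\p$. So $G=|g_\q|^2$, as a function on the product $\mathcal H^n$ of upper half planes, is invariant under the intersection $\Gamma$ of $\Gamma_0(\q^2)$ with a fixed congruence subgroup. The mean value inequality for holomorphic functions gives
$$\mathcal S(X,\q)\ll X^{-n}\int_{\mathcal B}G,\qquad\mathcal B=\{z\in\mathcal H^n:|{\rm Re}\,z_i|\ll1,\ {\rm Im}\,z_i\asymp X^{-1}\},$$
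with respect to hyperbolic measure. Suppose that $z$ and $\mat abcd z$ both lie in $\mathcal B$, with $\mat abcd\in\Gamma$. Then $|c_iz_i+d_i|\asymp1$, so $c\in\q^2$ and $|c|\ll X$. This leaves $O(1+X^n/\Nm\q^2)$ values of $c$, and $O(1)$ matrices for each. Since $\int_{\Gamma\backslash\mathcal H^n}G\ll\mu(\q)\Nm\q^2$, the claim follows.

\emph{Step 4: the second moment.} The quadratic large sieve (\cite{HB} for $\Q$, \cite[Theorem 1.1]{GL} in general) states that
$$\sum_{\Nm\mathfrak a\le A}\Big|\sum_{\Nm\mathfrak b\le B}c_{\mathfrak b}\chi_{\mathfrak b}(\mathfrak a)\Big|^2\ll(AB)^\epsilon(A+B)\sum|c_{\mathfrak b}|^2.$$
Here $\chi_{\mathfrak b}(\mathfrak a)$ is the quadratic residue symbol, on square-free ideals prime to a fixed modulus. Apply it to the approximate functional equation, which has length $Q^{1+\epsilon}$ for twists with conductor of norm at most $Q$. As in \cite{HB}, we get $\sum_\eta L(\frac12,\Pi\otimes\eta)^2\ll Q^{1+\epsilon}$ over these quadratic characters $\eta$.

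A character with conductor of norm $\asymp Q$ equals $\eta_\delta$ for $O(X^\epsilon(X^n/Q)^{1/2})$ integers $\delta$ with $|\delta|\le X$. Also $\prod h_\p(\delta)\ll X^\epsilon$. Summing over dyadic $Q\ll X^n$ gives
\begin{equation}\label{second}
\sum_{|\delta|\le X}a(\delta)^2\ll X^{n+\epsilon}.
\end{equation}

\emph{Step 5: the sieve.} We return to $M$. By (\ref{second}) and the decay of $W$, we may assume that $|\delta|\le X^{1+\epsilon}$. There are $O(X^{7/4+2\epsilon})$ such $\delta$ with $p^2\mid\Nm\delta$ for some $p>X^{1/4}$. By (\ref{second}) and the Cauchy--Schwarz inequality they contribute $o(X^2)$. So do the $\delta$ of bounded norm and those excluded by (b).

By (\ref{unif}), the $\delta$ with $p^2\mid\Nm\delta$ for some $R<p\le X^{1/4}$ contribute $O(X^2\sum_{p>R}p^{-2})$. We impose the conditions at $p\le R$ by (\ref{equi}), and let $R\to\infty$. In view of (\ref{dens}), we obtain the formula, with $C(P)$ a fixed multiple of
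$$\prod_{p\notin S\cup P}\mu\{\delta:p^2\nmid\Nm\delta\}.$$
Each factor is positive and equal to $1-O(p^{-2})$.
\end{proof}

\begin{proposition}\label{dom}
Let $\Pi_1,\dots,\Pi_h$ be distinct and satisfy the hypothesis of Proposition \ref{mean}. For every $A>0$ there is a $j$ such that
$$L(\tfrac12,\Pi_j\otimes\eta_\delta)>A\sum_{i\ne j}L(\tfrac12,\Pi_i\otimes\eta_\delta)$$
for elements $\delta\in\cD$ of arbitrarily large norm.
\end{proposition}
\begin{proof}
Choose the signs $\varepsilon_p$ independently and uniformly at random, and put
$$X_j=\sum_{p\in P}\log\Big(1+\varepsilon_p\frac{\lambda_{j,p}\sqrt p}{p+1}\Big).$$
For $i\ne j$, the difference $X_i-X_j$ is a sum of independent, uniformly bounded variables. Its variance is $\gg\sum_{p\in P}(\lambda_{i,p}-\lambda_{j,p})^2/p$. By Rankin--Selberg theory over $M$, this tends to infinity as $P$ exhausts the split primes outside $S$. The central limit theorem then gives $P$ and $\varepsilon$ for which all the $|X_i-X_j|$ are as large as we wish. Take $j$ with $X_j$ maximal. By Proposition \ref{mean}, the left side minus the right side has positive mean over $\cD(\varepsilon)$.
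\end{proof}

\section{The global integral}
\subsection{The main global theorem}
Fix arbitrary Schwartz functions $\Phi_p$ on $L_p^2$ for $p\in S$, and let $\Phi_p$ be the characteristic function of the integral vectors for $p\notin S$. Call $\pi$ \emph{admissible} for $\cF$ if $\ell_p\ne0$ for all $p\in S$ and, in case $\psi=1$,
\begin{equation}\label{sign}
\prod_{v\in S}\eta_v(-1)\epsilon(\tfrac12,\pi_v\otimes\eta_v)=1,\qquad\text{where }\chi_v=\eta_v\circ\Nm.
\end{equation}
By the criterion of Tunnell and Saito \cite{Tu}, \cite{Sai}, the factors do not depend on the choice of $\eta_v$. If $\psi=1$, every character in $\cF$ is $\eta\circ\Nm$ for a quadratic $\eta$, and the product is $\epsilon(\frac12,\pi\otimes\eta)$.

Let $\bar\phi$ be any holomorphic cusp form of weight $2k$ and central character $\psi$, spherical outside $S$. Write
$$\phi=\sum_j(\phi_j+\phi_j'\otimes\psi),\qquad\phi_j,\phi_j'\in\pi_j,$$
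where the classes $\{\pi_j,\pi_j\otimes\psi\}$ are distinct, and $\phi_j'=0$ if $\psi=1$. View $\phi_j$ and $\phi_j'$ as vectors in $\otimes_{p\in S}\pi_{j,p}$, and put $z_S=\otimes_{p\in S}z_p$ and $z'_S=\otimes_{p\in S}z'_p$.

\begin{theorem}\label{main}
There are functions $b_j$ on $\cF$, depending only on $\pi_j$, with the following properties.
\begin{enumerate}
\item For all $(L,\chi)\in\cF$ and $s\in\C$, formula (\ref{intro}) holds with
$$Y_j(s,\phi)=\Lambda(2s+\tfrac12,\pi_j)\,z_S(s,\phi_j)+\Lambda(2s+\tfrac12,\pi_j\otimes\psi)\,z'_S(s,\phi_j').$$
\item If $\pi_j$ is not admissible, then $b_j=0$. Otherwise, with a constant $C_j>0$,
$$|b_j(L,\chi)|^2=C_j\sqrt D\,L(\tfrac12,\BC(\pi_j)\times\chi).$$
\item The $b_j$ with $\pi_j$ admissible are linearly independent on the part of $\cF$ with $D>D_0$, for every $D_0$.
\end{enumerate}
Consequently, for any given $s$, we have $Z(s,\phi)\ne0$ for some member of $\cF$ if and only if $Y_j(s,\phi)\ne0$ for some admissible $\pi_j$. In that case this happens for infinitely many fields $L$.
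\end{theorem}
\begin{proof}
Fix the functionals $\ell_p$ for $p\in S$, and transport them to the basis $\xi$ as in Lemma \ref{indep}. For $p\notin S$ normalize $\ell_p$ to be $1$ on the spherical vector. Let $g\in H(\R)$ take the idempotent basis to $\xi$, so that $|\det g|=\sqrt D$. By uniqueness of Waldspurger models there is a number $b_j(L,\chi)$ with
$$B_\varphi(x)=b_j(L,\chi)B_\infty(gx_\infty)\prod_p\ell_p(\pi_{j,p}(x_p)\varphi_p)$$
for all pure tensors $\varphi\in\pi_j$ of weight $-2k$. We take $b_j=0$ if some $\ell_p$ is zero.

Propositions \ref{basic} and \ref{arch} and Lemma \ref{indep} now give the first assertion for ${\rm Re}(s)$ large, provided that $\prod_p\kappa_p=1$. This holds because the quadratic character $\chi$ has root number $1$, and the two real root numbers are inverse to each other, as $\theta^\sigma=-\theta$. Both sides are entire, so the formula holds for all $s$.

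Suppose that all $\ell_p\ne0$. Waldspurger's formula \cite{W85} expresses the squared modulus of the period, for Tamagawa measure, as a constant depending on $\pi_j$, times the central value, times normalized local integrals. At $p\notin S$ the local integral of the spherical vector is $|D|_p^{1/2}$ (see \cite[\S3]{CST}). At $v\in S$ it is a fixed positive multiple of the squared modulus of the local functional. Our measure is a fixed multiple of $\sqrt D$ times the Tamagawa measure. This gives the formula for $|b_j|^2$. If (\ref{sign}) fails, the central value has the factor $L(\frac12,\pi_j\otimes\eta)=0$. This proves the second assertion.

For the third, suppose that $\sum\gamma_jb_j=0$ for $D>D_0$, where we keep only admissible $\pi_j$ with $\gamma_j\ne0$. Restrict to the pairs $(L_\delta,\chi_\delta)$ of Lemma \ref{reflex}. The base changes $\Pi_j$ are distinct, since the classes $\{\pi_j,\pi_j\otimes\psi\}$ are. They satisfy the sign hypothesis of Proposition \ref{mean}, which depends only on the square class of $\delta_0$ at $S$. Indeed, for $\psi=1$ it is (\ref{sign}). For $\psi\ne1$ it follows from (\ref{Leq}) and the Tunnell--Saito criterion, since all local functionals exist.

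By Proposition \ref{dom}, (\ref{Leq}) and the second assertion, there are $j$ and $\delta$, with $D>D_0$, such that $|\gamma_jb_j|>\sum_{i\ne j}|\gamma_ib_i|$. This is a contradiction.
\end{proof}

\subsection{The span of the classical modular forms}
Let $N$ be square-free, with $N_\psi\mid N$. Let $\cY\subset M_{2k}(N,\psi)$ be the span of the forms $F_{\chi,\cN}$ of Section \ref{introY} with $\f\cN\mid N$ and $\chi|_{\A^\times}=\psi$. By the standard computation of Fourier coefficients, $F_{\chi,\cN}$ is a non-zero multiple of the classical form given by the restriction of $E(g,\frac{k-1}2)$, with $\Phi$ as in (\ref{Phi}). For $k=1$ the functional equation identifies it with the series of \cite[\S6.3]{KP}.

Let $\cE\subset M_{2k}(N,\psi)$ be the space of Eisenstein series that vanish at all cusps $a/c$ with
$$N_\psi\nmid c\quad(\text{if }k\ge2),\qquad\qquad1<\gcd(c,N_\psi)<N_\psi\quad(\text{if }k=1).$$
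Let $f=\sum a_n(f)e^{2\pi in\tau}$ be a normalized newform of weight $2k$, character $\psi$ and level $N_f\mid N$. Let $f^\rho$ be the newform with conjugate coefficients. Let $S_f$ be the span of the $f(d\tau)$ and $f^\rho(d\tau)$ with $d\mid N/N_f$, and let $t(f)$ be the number of primes dividing $N_f/N_\psi$. Call $f$ \emph{rigid} if
$$a_p(f)\in\R\ \text{ for all }p\mid N,\qquad a_p(f)=p^{k-1}\ \text{ for all }p\mid N_f/N_\psi.$$

\begin{theorem}\label{span}
We have $\cY=\cE\oplus\bigoplus_{\{f,f^\rho\}}\cY_f$, with $\cY_f\subset S_f$ as follows.
\begin{enumerate}
\item If $L(2k-1,f)=0$, then $\cY_f=0$.
\item If $L(2k-1,f)\ne0$, and $\psi=1$ or $f$ is not rigid, then $\cY_f=S_f$.
\item In the remaining case, $\cY_f$ is spanned by the $f^*(d\tau)$ with $d\mid N/N_f$, where
$$f^*=L(2k-1,f^\rho)\,f+\sgn(a_{N_\psi}(f))\,L(2k-1,f)\,f^\rho.$$
For $k=1$, the form $f^*$ is a multiple of $f-(-1)^{t(f)}f^\rho$.
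\end{enumerate}
\end{theorem}
\begin{proof}
Take $S=\{\infty\}\cup\{p\mid2N\}$. We first find the cuspidal projection of $\cY$. We then show that $\cY$ contains $\cE$ and that its Eisenstein projection lies in $\cE$.

\emph{The cuspidal projection.} Let $\phi$ be the complex conjugate of the adelic lift of $f$, and let $\pi$ be generated by $\phi$. Then $\lambda_p=\overline{a_p(f)}p^{1/2-k}$. The conjugated lifts of the $d^kf(d\tau)$ are the tensor products of the basis vectors of Section 3.2.

For $p\mid N_\psi$, the local functional equation shows that the normalized Whittaker new vector takes the value $\epsilon(\frac12,\pi_p)=\lambda_p^{-1}\epsilon_p$ at $w_p$. Also $\prod_p\epsilon_p=1$. Compare first Fourier coefficients, and put $\lambda_\psi=\prod_{p\mid N_\psi}\lambda_p$. We find that the forms $d^kf^\rho(d\tau)$ correspond to $\lambda_\psi$ times the tensor products of the basis vectors of the $V_p'$, twisted by $\psi$.

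Fix a local datum at each $p\mid N$, and one of type I at $2$ if $N$ is odd. At $s=\frac{k-1}2$ the integral (\ref{Z}) is a constant times a Petersson product. By Theorem \ref{main}, the products of $F_{\chi,\cN}$ with the $d^kf(d\tau)$ and $d^kf^\rho(d\tau)$ form the vector
\begin{equation}\label{vec}
b_\pi(L,\chi)\Big(L(2k-1,f^\rho)\bigotimes_{p\mid N}u_p,\ \ \lambda_\psi L(2k-1,f)\bigotimes_{p\mid N}u'_p\Big),
\end{equation}
up to a non-zero factor independent of $f$. If $\psi=1$ we keep only the first half. By linear independence of the $b_\pi$, the cuspidal projection of $\cY$ is a direct sum of subspaces $\cY_f\subset S_f$. Here $\cY_f$ corresponds to the span of the vectors in parentheses, over all choices of local data for which $\pi$ is admissible. The first case follows. Assume now that $L(2k-1,f)\ne0$.

Let $\psi=1$. Take type IV at all $p\mid N_f$. There $\eta_p$ is ramified, so every factor in (\ref{sign}) is $1$. Types I and II at the other primes give all of $S_f$, by Lemma \ref{table}.

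Let $\psi\ne1$. There is no sign condition, and (\ref{vec}) is multilinear in the pairs $(u_p,u_p')$. So each pair may run through the space $\cU_p$ of Proposition \ref{U}. If $f$ is not rigid, one $\cU_p$ is the whole space and the others contain the diagonal. Hence $\cY_f=S_f$.

If $f$ is rigid, every $\cU_p$ is the diagonal. The Gram matrix of the $f(d\tau)$ is then real, and so equal to that of the $f^\rho(d\tau)$. This gives the third case. For $k=1$, use the functional equation $L(1,f^\rho)=\epsilon(\frac12,\pi)L(1,f)$, where $\epsilon(\frac12,\pi)=-(-1)^{t(f)}\lambda_\psi$.

\emph{The Eisenstein projection.} At $g\in\SL(2,\hat\Z)$ and $s=\frac{k-1}2$, the constant term of $E$ is the sum of two Tate integrals, understood by continuation:
$$\int_{\A_L^\times}\Phi((0,t)g)\chi(t)|t|^kd^\times t+\int_{\A_L^\times}\int_{\A_L}\Phi((t,x)g)\,dx\,\chi(t)|t|^{k-1}d^\times t.$$
For $p\mid N_\psi$, the first term vanishes if $g_p\notin K_0(p)$, and the second vanishes if $g_p\in K_0(p)$. For $k\ge2$ the second always vanishes, because $(x-it)^k$ is orthogonal to $t^{k-2}$ for the Gaussian measure. So the Eisenstein projection of $\cY$ lies in $\cE$.

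The space $\cE$ is spanned by the shifts of the corresponding spaces of level $N_0$, where $N_0=N_\psi$; if $k=1$ and $\psi=1$, then $N_0$ runs instead over the primes dividing $N$. Choose split data at the primes dividing $N_0$, and divide $E$ by $L(k,\chi)$. For $k=1$ we use $L(0,\chi)=\pi^{-2}(D\Nm\f)^{1/2}L(1,\chi)$ to evaluate the second Tate integral. The values at the cusps of $\Gamma_0(N_0)$ are as follows.
\begin{itemize}
\item Let $k\ge2$, with type V. The value at $\infty$ is a non-zero constant.
\item Let $k=1$ and $\psi=1$, with type III. The value at $\infty$ is $\pi^{-2}(1-\chi(\cN))=2\pi^{-2}$.
\item Let $k=1$ and $\psi\ne1$, with types V or VI. The values at $\infty$ and $0$ are $\pi^{-2}$ and $-\pi^{-2}(\Nm\f)^{-1/2}(\Nm\cN)^{-1}$. Two choices of $\cN$ give independent vectors.
\end{itemize}
So these Eisenstein projections depend only on the local data, and they span the space of level $N_0$. At $p\mid N/N_0$ choose $(L_p,\chi_p)$ allowing both types I and II. Then the shifts $F_{\chi,\cN}(d\tau)=F_{\chi,d\cN}(\tau)$ also lie in $\cY$.

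Now let $\Nm\delta\to\infty$ in Lemma \ref{reflex}. By Theorem \ref{main}, the cuspidal projection of the normalized series is
$$\ll D^{1/4-k/2}L(k,\chi_\delta)^{-1}\max_\Pi L(\tfrac12,\Pi\otimes\eta_\delta)^{1/2}.$$
Subconvexity \cite{MV} gives $L(\frac12,\Pi\otimes\eta_\delta)\ll D^{1/2-c}$ for some $c>0$. Siegel's theorem over $M$ gives $L(k,\chi_\delta)=L(k,\eta_\delta)\gg D^{-\epsilon}$. So the cuspidal projection tends to zero. As $\cY$ is closed, it contains $\cE$.
\end{proof}

\begin{corollary}
Let $N$ be square-free.
\begin{enumerate}
\item A newform $f$ of weight $2$ has non-zero Petersson product with some $F_{\chi,\cN}\in M_2(N,\psi)$ if and only if $L(1,f)\ne0$.
\item We have $\cY=M_2(N,\psi)$ if and only if $N_\psi$ is $1$ or a prime, $L(1,f)\ne0$ for every newform $f$ as above, and, in case $\psi\ne1$, no such $f$ is rigid.
\item If $k\ge2$ and $\psi=1$, then $\cY=M_{2k}(N)$.
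\end{enumerate}
\end{corollary}
The first part is \cite[Corollary 6.4]{KP} with the condition on the base change removed. The third uses that $2k-1$ lies in the region of absolute convergence of the Euler product.

\subsection{The larger family on $\SL(2)$}
Yang's construction takes place on $\SL(2)$. There, each $\p\mid\f$ carries a second vector of the same level and character, and the Siegel--Weil sections are combinations of the two. We therefore also determine the span when both are allowed.

Let $k=1$. For $\p$ in any set $R$ of primes dividing $\f$, replace (\ref{Phi}) by
$$\Phi_\p(c,d)=\chi_\p(c)1_{\OF_\p^\times}(c)1_{\OF_\p}(d).$$
Let $\cY^*\subset M_2(N,\psi)$ be the span of all the resulting restrictions with $\f\cN\mid N$.

Let $\nu$ be a primitive Dirichlet character with $\nu^2=1$ and conductor dividing $N$. Call $f$ \emph{$\nu$-rigid} if $\nu(p)a_p(f)=1$ for all $p\mid N_f/N_\psi$, and $a_p(f)$ is real for all $p\mid N$ such that $p\mid N_\psi$ or $\nu(p)\ne0$. In that case let $\cY_{f,\nu}$ be the span of the shifts of $f-(-1)^{t(f)}f^\rho$. Otherwise let $\cY_{f,\nu}=S_f$.

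\begin{theorem}\label{span2}
The space $\cY^*$ is the sum of the full Eisenstein subspace of $M_2(N,\psi)$ and the spaces $\cY_{f,\nu}$ with $L(1,f\otimes\nu)\ne0$.
\end{theorem}
\begin{proof}
Note that $(c,d)w_p=(pd,c)$. So the functions for which $R$ contains all primes of $\f$ above $p$ are, up to scaling, the $w_p$-translates of those of types IV, V and VI. Under translation, the condition $\chi(\p^\sigma)=-1$ moves from type VI to split type V. It was not used for these types in Lemma \ref{table}, and we may impose it on both in the proof that $\cE\subset\cY$. Hence $\cY^*$ contains the Atkin--Lehner translates of $\cE$ at the divisors of $N_\psi$. These span the Eisenstein subspace.

The group $K_0(N)$ acts on $\Phi$ by $\psi(x_{22})\nu(\det x)$, where $\nu_p=\prod_{\p\in R,\,\p\mid p}\chi_\p$ on $\Z_p^\times$. The Petersson product with $f$ is therefore a constant times $Z(0,\phi\otimes\nu)$. Fix $\nu$ and repeat the proof of Theorem \ref{span} for $\pi_\nu=\pi\otimes\nu$, keeping the basis vectors that come from $f$ and $f^\rho$. The $L$-values in (\ref{vec}) are twisted by $\nu$. The local spaces $\cU_p$ are as follows.

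(a) Let $p\nmid N_\psi$, with $\nu_p$ unramified. The only new data are translates of type IV. Whenever Proposition \ref{U} gives the diagonal for $\pi_{\nu,p}$, the element $w_p$ acts on $V$ and $V'$ by the same matrix. So that proposition still describes $\cU_p$.

(b) Let $p\mid N_\psi$. The data are those of types V and VI if $\nu_p$ is unramified, and their translates otherwise. Rewriting the basis vectors in terms of $\pi_{\nu,p}$ multiplies $u'/u$ by $s_p=\nu_p(p)$ in the first case, and by $s_p=(\psi\nu)_p(p)$ in the second. So $\cU_p$ is the whole space if $\lambda_p\notin\R$. Otherwise it is the line through $(1,s_p)$, and $\epsilon(\frac12,\pi_{\nu,p})=s_p\lambda_p\epsilon_p$.

(c) Let $p\nmid N_\psi$, with $\nu_p$ ramified. Then $L_p$ is split, $p\mid\f$, and $R$ contains one prime above $p$, say the first. In the idempotent basis, $\Phi(\xi x)=\nu_p(\det x)1_{K_0(p)}(x)$. Also $\kappa=\omega$, as for type IV. So $(z,z')$ is proportional to $(\ell,\ \omega\nu_p(-1)\,\ell\circ\pi_p(J))$. Here $\ell$ is the Hecke integral on $\pi_p$ against the unramified character $\chi_1\nu_p$, whose value $\varepsilon=\pm1$ at $p$ is arbitrary.

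If $\pi_p=\mu\St$, then $\ell(\pi_p(J)\varphi)=-\omega\varepsilon\mu(p)\ell(\varphi)$, so $\cU_p$ is the whole space. If $\pi_p$ is unramified, then $u=(1,\varepsilon)$ and $u'=\omega\nu_p(-1)u=\epsilon(\frac12,\pi_{\nu,p})u$.

Assume that $L(1,f\otimes\nu)\ne0$, and let $\psi\ne1$. If $f$ is not $\nu$-rigid, some $\cU_p$ is the whole space, and we get $S_f$. If $f$ is $\nu$-rigid, the ratio of the second half of (\ref{vec}) to the first is
$$\epsilon(\tfrac12,\pi_\nu)^{-1}\prod_{p\text{ as in (b), (c)}}\epsilon(\tfrac12,\pi_{\nu,p})=-(-1)^{t(f)},$$
since $\infty$ and each Steinberg prime have root number $-1$. This gives $\cY_{f,\nu}$.

Let $\psi=1$. We get $S_f$ if (\ref{sign}) can be satisfied for $\pi_\nu$ with $u_p\ne0$ at the Steinberg primes, and $0$ otherwise. If $f$ is not $\nu$-rigid, the factor of (\ref{sign}) at some Steinberg prime takes both values: vary $\varepsilon$ in case (c), or use split type III and type IV in case (a). If $f$ is $\nu$-rigid, these factors are all $1$, because $\eta_p\ne1$ for types III and IV. The product (\ref{sign}) is then $\nu(-1)$. Since $1=\epsilon(\frac12,\pi_\nu)=-(-1)^{t(f)}\nu(-1)$, it equals $1$ exactly when $t(f)$ is odd. This again gives $\cY_{f,\nu}$.
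\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BM} E. M. Baruch, Z. Mao, Central value of automorphic $L$-functions, Geom. Funct. Anal. 17 (2007).
\bibitem{Br} R. Branchereau, Theta correspondence and the Borisov--Gunnells relations, arXiv:2602.01473.
\bibitem{BY} J. H. Bruinier, T. Yang, CM-values of Hilbert modular functions, Invent. Math. 163 (2006).
\bibitem{CST} L. Cai, J. Shu, Y. Tian, Explicit Gross--Zagier and Waldspurger formulae, Algebra Number Theory 8 (2014).
\bibitem{EM} A. Eskin, C. McMullen, Mixing, counting, and equidistribution in Lie groups, Duke Math. J. 71 (1993).
\bibitem{FH} S. Friedberg, J. Hoffstein, Nonvanishing theorems for automorphic $L$-functions on $\GL(2)$, Ann. of Math. 142 (1995).
\bibitem{FQ} A. Fr\"ohlich, J. Queyrut, On the functional equation of the Artin $L$-function for characters of real representations, Invent. Math. 20 (1973).
\bibitem{GJ} R. Godement, H. Jacquet, Zeta functions of simple algebras, Lecture Notes in Math. 260, 1972.
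\bibitem{GL} L. Goldmakher, B. Louvel, A quadratic large sieve inequality over number fields, Math. Proc. Cambridge Philos. Soc. 154 (2013).
\bibitem{GKS} S. Gun, W. Kohnen, K. Soundararajan, Large Fourier coefficients of half-integer weight modular forms, Amer. J. Math. 146 (2024).
\bibitem{HB} D. R. Heath-Brown, A mean value estimate for real character sums, Acta Arith. 72 (1995).
\bibitem{HY} M.-L. Hsieh, S. Yamana, Restriction of Eisenstein series and Stark--Heegner points, arXiv:2002.11858.
\bibitem{Hu} Y. Hu, Cuspidal part of an Eisenstein series restricted to an index 2 subfield, Res. Number Theory 2 (2016).
\bibitem{KP} R. Keaton, A. Pitale, Restrictions of Eisenstein series and Rankin--Selberg convolution, Doc. Math. 24 (2019), 1--45. References are to the June 2017 version, arXiv:1706.09342.
\bibitem{KZ} W. Kohnen, D. Zagier, Modular forms with rational periods, in Modular forms (Durham, 1983), Horwood, 1984.
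\bibitem{Li} Y. Li, Restriction of coherent Hilbert Eisenstein series, Math. Ann. 368 (2017).
\bibitem{MV} P. Michel, A. Venkatesh, The subconvexity problem for $\GL_2$, Publ. Math. IH\'ES 111 (2010).
\bibitem{Q} Y. Qiu, The Whittaker period formula on metaplectic $\SL_2$, Trans. Amer. Math. Soc. 371 (2019).
\bibitem{Sah} A. Saha, Siegel cusp forms of degree 2 are determined by their fundamental Fourier coefficients, Math. Ann. 355 (2013).
\bibitem{Sai} H. Saito, On Tunnell's formula for characters of $\GL(2)$, Compositio Math. 85 (1993).
\bibitem{Tu} J. Tunnell, Local $\epsilon$-factors and characters of $\GL(2)$, Amer. J. Math. 105 (1983).
\bibitem{W79} J.-L. Waldspurger, Engendrement par des s\'eries th\^eta de certains espaces de formes modulaires, Invent. Math. 50 (1979).
\bibitem{W85} J.-L. Waldspurger, Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie, Compositio Math. 54 (1985).
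\bibitem{W91} J.-L. Waldspurger, Correspondances de Shimura et quaternions, Forum Math. 3 (1991).
\bibitem{Y} T. Yang, CM number fields and modular forms, Pure Appl. Math. Q. 1 (2005).
\bibitem{Zh} M. Zhang, Twisted Siegel--Weil formulas for $\GL_2$ over non-Galois quartic CM fields, arXiv:2607.16893.
\end{thebibliography}
\end{document}
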